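\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thmmain}}
\newtheorem*{introcor}{Corollary~\ref{corclass}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HoM}{\mathrm{Ho}_{\infty}(\mathbb{M})}
\newcommand{\Inj}{\mathbf{sPsh}(\mathbf{C})_{\mathrm{inj}}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}

\title{On small fibrations and relatively compact maps: a direct proof}
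\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stenzel's theorem that, for suitably large regular cardinals $\kappa$, the $\kappa$-small fibrations in a left exact localization of an injective model category of simplicial presheaves present exactly the relatively $\kappa$-compact maps of the underlying $\infty$-topos. A fibration is made small by passing to an explicit quotient, and the quotient is made a fibration again by a transfinite telescope. The argument needs no change of the indexing category, no cobar construction and no universes.
\end{abstract}

\section{Introduction}

Every Grothendieck $\infty$-topos is presented by a left exact left Bousfield localization $\M$ of the injective model structure on the simplicial presheaves over some small simplicial category (\cite[Section 6]{rezk}, \cite[Section 6.1]{htt}). Such a presentation offers two ways to bound the size of a family. One may ask that a fibration in $\M$ have fibers of cardinality less than $\kappa$; these are the families classified by the universes which interpret Homotopy Type Theory in $\M$ (\cite{shulman}). Or one may ask that a morphism in the underlying quasi-category $\HoM$ be relatively $\kappa$-compact; these are the families classified by Lurie's object classifiers (\cite[Section 6.1.6]{htt}). Stenzel showed that the two conditions agree (\cite[Theorem 3.21, Corollary 4.1]{stenzel}). The purpose of this paper is to give a direct proof of his result, which reads as follows.

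\begin{introthm}
Let $\C$ be a small simplicial category and $T$ a set of maps of simplicial presheaves on $\C$ such that the localization $\M=\mathcal{L}_T\Inj$ is left exact. For every sufficiently large regular cardinal $\kappa$, the relatively $\kappa$-compact morphisms of $\HoM$ are precisely those which are equivalent to a $\kappa$-small fibration of $\M$.
\end{introthm}

\begin{introcor}
For such $\M$ and $\kappa$, a morphism of $\HoM$ classifies the relatively $\kappa$-compact morphisms if and only if it is equivalent to a univalent $\kappa$-small fibration which is weakly universal for the $\kappa$-small fibrations.
\end{introcor}

The phrase ``sufficiently large'' has the same meaning as in \cite[Notation 3.8]{stenzel}, and Notation~\ref{notcard} gives an explicit bound.

The proof in \cite{stenzel} rests on Cisinski's minimal fibrations of presheaves over Eilenberg-Zilber categories (\cite{cisinski}). To make these available, it follows an observation of Shulman and replaces $\C$ by a localization of a well founded poset, using the model structure of Barwick and Kan (\cite{bk}). Small fibrations are then carried back along a zig-zag of Quillen equivalences by an enriched version of a result of Dugger (\cite{duggeruniv}), and turned into injective fibrations by Shulman's cobar construction (\cite[Section 8]{shulman}). Finally, non-fibrant bases are dealt with by Shulman's theorem on the existence of fibrant univalent universes.

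We keep from \cite{stenzel} the idea that minimality turns homotopical bounds into strict ones, but we need it only for classical Kan fibrations, and none of the other steps is used. Given a fibration $X\to Y$, choose a minimal model of each Kan fibration $X(C)\to Y(C)$ separately. These choices are not natural in $C$ and do not form a subpresheaf of $X$. In Section~\ref{secsmall} we observe that they nevertheless determine a small \emph{quotient} $Q$ of $X$ which is weakly equivalent to $X$. A long sequence which passes alternately through $X$ and $Q$ then has a colimit that is a fibration over $Y$ because $X$ is, and small because $Q$ is. In Section~\ref{seccompact} we deduce the theorem, and in Section~\ref{secuniv} the corollary. The only results we assume are textbook facts on model categories, their underlying quasi-categories and minimal Kan fibrations, which are stated where they are needed.

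\section{Small presentations of fibrations}\label{secsmall}

Throughout, $\C$ is a small simplicial category, $T$ is a set of maps between simplicially enriched presheaves on $\C$, and $\M=\mathcal{L}_T\Inj$. Left exactness is not assumed before Section~\ref{seclex}. Unless qualified otherwise, model categorical terms refer to $\M$.

Recall that $\M$ is a combinatorial simplicial model category whose cofibrations are the monomorphisms, so that all objects are cofibrant (\cite[Propositions A.3.3.2, A.3.7.3]{htt}). Its fibrations are injective fibrations, and hence pointwise Kan fibrations. Every pointwise weak equivalence is a weak equivalence. Conversely, acyclic fibrations, and weak equivalences between fibrant objects, are pointwise weak equivalences (\cite[Chapter 3]{hirschhorn}). Pointwise weak equivalences are closed under filtered colimits, since weak equivalences of simplicial sets are.

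A presheaf $X$ amounts to a family of sets $X(C)_n$ together with operations
\begin{equation}\label{equops}
\alpha^{\ast}\colon X(C)_n\to X(C)_m\quad(\alpha\colon[m]\to[n]),\qquad
\varphi^{\ast}\colon X(C)_n\to X(D)_n\quad(\varphi\in\C(D,C)_n),
\end{equation}
subject to the equations which express simplicial functoriality. We call the members of these sets the \emph{elements} of $X$ and write $|X|$ for their number. For a map $p\colon X\to Y$ and an element $y$ of $Y$, we write $X_y$ for the set of elements over $y$. The presheaf $X$ is \emph{$\kappa$-small} if $|X|<\kappa$, and the map $p$ is \emph{$\kappa$-small} if $|X_y|<\kappa$ for all $y$.

\begin{notation}\label{notcard}
Fix a set $J$ of generating acyclic cofibrations of $\M$. Let $\theta$ be an infinite cardinal which bounds the total number of simplices in the hom-objects of $\C$, the cardinality of $J$, and the cardinalities of the domains and codomains of the maps in $J$. Put $\lambda=\theta^+$. From now on $\kappa$ is any infinite regular cardinal with $\kappa\gg\lambda$, that is,
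\[\nu^{\theta}<\kappa\quad\text{for all }\nu<\kappa.\]
This is what we mean by \emph{sufficiently large}. For instance, $\kappa$ may be $(2^{\nu})^+$ for any $\nu\geq\theta$, or any strongly inaccessible cardinal above $\theta$.
\end{notation}

We have $\lambda\leq 2^{\theta}<\kappa$. By regularity, sums of fewer than $\kappa$ cardinals below $\kappa$, and products of at most $\theta$ cardinals below $\kappa$, are again below $\kappa$. In particular, the pullback of a $\kappa$-small map to a $\kappa$-small base has a $\kappa$-small domain.

There are at most $\theta$ operations (\ref{equops}), so every presheaf is the $\kappa$-directed union of its $\kappa$-small subpresheaves. For the same reason, if $\nu\in\{\lambda,\kappa\}$ and $|A|<\nu$, then a map out of $A$ is given by fewer than $\nu$ elements subject to fewer than $\nu$ equations, so $\mathrm{Hom}(A,-)$ preserves $\nu$-directed colimits. This applies to the domains of the maps in $J$.

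We begin with a standard estimate (compare \cite[Proposition 2.3]{duggerpres}).

\begin{lemma}\label{lemfact}\mbox{}
\begin{enumerate}
\item Every map between $\kappa$-small presheaves factors, through a $\kappa$-small presheaf, as an acyclic cofibration followed by a fibration.
\item Every map from a $\kappa$-small presheaf to a fibrant presheaf factors through a $\kappa$-small fibrant presheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, run the small object argument for $J$ in $\lambda$ stages. If the codomain and the current stage have cardinality at most $\nu$, where $\theta\leq\nu<\kappa$, then there are at most $\nu^{\theta}<\kappa$ lifting problems, and each contributes at most $\theta$ elements to the next stage. Limit stages are unions of at most $\lambda$ earlier ones. So all stages are $\kappa$-small.

For Part 2, use Part 1 to choose a $\kappa$-small fibrant replacement of the domain, and extend the given map along this acyclic cofibration.
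\end{proof}

\begin{definition}
A map $p\colon X\to Y$ of presheaves is \emph{pointwise $\kappa$-dominated} if for each $C\in\C$ there is a homotopy $h_C\colon X(C)\times\Delta^1\to X(C)$ over $Y(C)$ between the identity and a map $r_C$ which takes fewer than $\kappa$ values on each fiber $X_y$, for $y\in Y(C)_n$ and $n\geq0$. No naturality in $C$ is required.
\end{definition}

The point of the next lemma is that a simplicial homotopy is just a countable family of unary operations, which can be added to the list (\ref{equops}).

\begin{lemma}\label{lemquot}
If $p\colon X\to Y$ is pointwise $\kappa$-dominated, then it factors as a pointwise weak equivalence $q\colon X\to Q$ followed by a $\kappa$-small map $Q\to Y$.
\end{lemma}

\begin{proof}
Consider the operations (\ref{equops}) on $X$ together with the operations
\[h_C(-,t)\colon X(C)_n\to X(C)_n\qquad(t\in(\Delta^1)_n).\]
Let $W$ be the set of their finite composites, including the identities. Then $|W|\leq\theta$, and every $w\in W$ maps each fiber of $p$ in its domain into a single fiber of $p$. Write $r$ for the function on the elements of $X$ given by the maps $r_C$. For $x,x'\in X(C)_n$ define
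\[x\sim x'\quad\Longleftrightarrow\quad p(x)=p(x')\ \text{ and }\ r(wx)=r(wx')\text{ for all $w\in W$ with domain $X(C)_n$}.\]
This equivalence relation is preserved by every member of $W$, because $W$ is closed under composition. Hence $Q:=X/{\sim}$ is a presheaf over $Y$, and each $h_C$ descends to a homotopy $\bar h_C\colon Q(C)\times\Delta^1\to Q(C)$. Let $q\colon X\to Q$ be the projection.

Taking $w$ to be an identity shows that $r_C=\bar r_Cq_C$ for a simplicial map $\bar r_C\colon Q(C)\to X(C)$. Now $h_C$ connects the identity of $X(C)$ with $\bar r_Cq_C$, and $\bar h_C$ connects the identity of $Q(C)$ with $q_C\bar r_C$. So $q_C$ is a homotopy equivalence.

Lastly, the class of an element $x\in X_y$ is determined by the family $(r(wx))_w$. This family has at most $\theta$ entries, and as $x$ ranges over $X_y$ each entry takes fewer than $\kappa$ values. Thus $|Q_y|<\kappa$.
\end{proof}

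There is no reason for $Q\to Y$ to be a fibration, and factoring it by the small object argument may enlarge its fibers. Instead we use the fibration we started with.

\begin{proposition}\label{propshrink}
Let $p\colon X\to Y$ be a pointwise $\kappa$-dominated fibration. Then there is a $\kappa$-small fibration $Z\to Y$ together with a pointwise weak equivalence $X\to Z$ over $Y$.
\end{proposition}

\begin{proof}
Take $q\colon X\to Q$ from Lemma~\ref{lemquot}. We construct a sequence $(Z_{\alpha})_{\alpha\leq\lambda}$ of presheaves over $Y$ whose transition maps are pointwise weak equivalences, starting with $Z_0:=Q$. At limit ordinals we take the colimit; the new transition maps are filtered colimits of pointwise weak equivalences, and so are again such.

Suppose $Z_{\alpha}$ is given, with $\alpha<\lambda$. In the slice of $\Inj$ over $Y$, the composite $X\to Z_0\to Z_{\alpha}$ is a weak equivalence, $Z_{\alpha}$ is cofibrant and $X$ is fibrant. Its inverse in the homotopy category is therefore represented by a pointwise weak equivalence $s_{\alpha}\colon Z_{\alpha}\to X$ over $Y$ (\cite[Theorem 1.2.10]{hovey}). We put $Z_{\alpha+1}:=Q$, with transition map $qs_{\alpha}$. Thus $Z:=Z_{\lambda}$ is the colimit of the sequence
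\[Z_0\xrightarrow{s_0}X\xrightarrow{q}Z_1\xrightarrow{s_1}X\xrightarrow{q}Z_2\to\cdots\to Z_{\omega}\xrightarrow{s_{\omega}}X\xrightarrow{q}Z_{\omega+1}\to\cdots\]
over $Y$, and $X\to Z_0\to Z$ is a pointwise weak equivalence.

The copies of $Q$ are cofinal in this sequence, so the fiber of $Z$ over an element $y$ has cardinality at most $\lambda\cdot|Q_y|<\kappa$. The copies of $X$ are cofinal as well. Given a lifting problem of a map $A\to B$ in $J$ against $Z\to Y$, the map $A\to Z$ factors through one of them, because $|A|<\lambda$. We solve the resulting lifting problem against $p$ and compose the solution with the map from that copy of $X$ to $Z$. Hence $Z\to Y$ is a fibration.
\end{proof}

\begin{remark}
Both constructions adapt familiar devices. The relation in Lemma~\ref{lemquot} is the Nerode equivalence of automata theory (\cite{nerode}), with $W$ as the set of words and $(p,r)$ as the output. The sequence in Proposition~\ref{propshrink} is a transfinite form of the telescope argument for dominated spaces (compare \cite{mather}). Back-and-forth chains of a similar kind are common in the theory of accessible categories, see for example \cite[Section 1]{low}.
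\end{remark}

\section{Compactness in localizations of simplicial presheaf categories}\label{seccompact}

An object $A$ of $\HoM$ is \emph{$\kappa$-compact} if $\Map(A,-)$ preserves $\kappa$-filtered colimits. A morphism $X\to Y$ is \emph{relatively $\kappa$-compact} if $A\times_YX$ is $\kappa$-compact for every $A\to Y$ with $\kappa$-compact domain (\cite[Definitions 5.3.4.5, 6.1.6.4]{htt}). We use the following standard facts.

\begin{itemize}
\item $\HoM$ is equivalent to the coherent nerve of the simplicial category of fibrant objects of $\M$ (\cite[Theorem 1.3.4.20]{ha}), and its limits and colimits are the homotopy limits and colimits of $\M$ (\cite[Theorem 4.2.4.1]{htt}). In particular, the strict pullback of a fibration between fibrant objects along a map with fibrant domain is a pullback in $\HoM$.
\item Every diagram in $\HoM$ indexed by a small category is equivalent to a strict diagram of fibrant objects (\cite[Proposition 4.2.4.4]{htt}).
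\item Preservation of $\kappa$-filtered colimits can be tested on $\kappa$-directed posets (\cite[Section 5.3.1]{htt}).
\end{itemize}

\begin{lemma}\label{lemcolim}
Strict directed colimits of presheaves are colimits in $\HoM$. Consequently, every morphism in $\HoM$ from a $\kappa$-compact object to a presheaf $Y$ factors, up to homotopy, through a $\kappa$-small subpresheaf of $Y$.
\end{lemma}

\begin{proof}
A directed diagram in $\M$ receives an objectwise acyclic fibration from a projectively cofibrant diagram. Its components are pointwise weak equivalences, and hence so is the induced map from the homotopy colimit to the strict colimit. For the second statement, write $Y$ as the $\kappa$-directed union of its $\kappa$-small subpresheaves.
\end{proof}

The next proposition is the comparison for objects. It was outlined by Lurie in \cite{mo} and is proved for all combinatorial model categories in \cite[Corollary 3.16]{stenzel}. In our setting its harder half is the case $Y=1$ of Proposition~\ref{propshrink}.

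\begin{proposition}\label{propobj}
Every $\kappa$-small presheaf is $\kappa$-compact in $\HoM$. Conversely, every $\kappa$-compact object of $\HoM$ is equivalent to a $\kappa$-small fibrant presheaf.
\end{proposition}

\begin{proof}
Let $A$ be $\kappa$-small and let $(X_i)$ be a strict $\kappa$-directed diagram of fibrant presheaves. Its colimit $X$ is fibrant, since the domains of the maps in $J$ are $\kappa$-small, and it is the colimit in $\HoM$ by Lemma~\ref{lemcolim}. As each $A\otimes\Delta^n$ is $\kappa$-small, the canonical map
\[\colim_i\Map(A,X_i)\to\Map(A,X)\]
of simplicial hom-objects is an isomorphism. These hom-objects compute the mapping spaces of $\HoM$, and directed colimits of simplicial sets are homotopy colimits. So $A$ is $\kappa$-compact.

Conversely, let $A$ be fibrant and $\kappa$-compact in $\HoM$. By Lemma~\ref{lemcolim} and Lemma~\ref{lemfact}.2, its identity factors up to homotopy through a map $b\colon B\to A$ with $B$ fibrant and $\kappa$-small. So there is a map $a\colon A\to B$ and a homotopy $A\otimes\Delta^1\to A$ between the identity and $ba$. This shows that the fibration $A\to 1$ is pointwise $\kappa$-dominated, and Proposition~\ref{propshrink} applies.
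\end{proof}

\subsection{The case of a fibrant base}

We recall two classical facts about simplicial sets (\cite[Section I.10]{gj}).
\begin{enumerate}
\item[(a)] Every Kan fibration has a strong fiberwise deformation retract which is a minimal Kan fibration.
\item[(b)] Minimal Kan fibrations are stable under pullback, and an endomorphism of a minimal Kan fibration which is fiberwise homotopic to the identity is an isomorphism.
\end{enumerate}
It follows that a weak equivalence $u$ from a Kan fibration to a minimal Kan fibration, over a common base, is surjective. Indeed, $u$ has a fiberwise homotopy inverse $v$, and $uv$ is an isomorphism by (b).

The following statement, which holds for arbitrary $T$, is \cite[Proposition 3.19]{stenzel}.

\begin{proposition}\label{propfib}
The relatively $\kappa$-compact morphisms of $\HoM$ are precisely those which are equivalent to a $\kappa$-small fibration between fibrant presheaves.
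\end{proposition}

\begin{proof}
Let $p\colon X\to Y$ be a $\kappa$-small fibration between fibrant presheaves. By Proposition~\ref{propobj}, any morphism to $Y$ with $\kappa$-compact domain is represented by a strict map $A\to Y$ with $A$ fibrant and $\kappa$-small. The strict pullback $A\times_YX$ is then the pullback in $\HoM$. It is $\kappa$-small, and hence $\kappa$-compact. So $p$ is relatively $\kappa$-compact.

Conversely, represent a given relatively $\kappa$-compact morphism by a fibration $p\colon X\to Y$ between fibrant presheaves. For each $C\in\C$, use (a) to choose a fiberwise deformation retraction $r_C\colon X(C)\to M_C$ onto a minimal Kan fibration $M_C\to Y(C)$. We show that the fiber of $M_C$ over any $y\in Y(C)_n$ has fewer than $\kappa$ elements. Then $p$ is pointwise $\kappa$-dominated, and Proposition~\ref{propshrink} finishes the proof.

By Lemma~\ref{lemfact}.2, applied to the subpresheaf generated by $y$, there is a map $B\to Y$ with $y$ in its image such that $B$ is fibrant and $\kappa$-small. The fibrant presheaf $P:=B\times_YX$ is the pullback in $\HoM$, and $B$ is $\kappa$-compact, so $P$ is $\kappa$-compact. By Proposition~\ref{propobj} there is a weak equivalence $P'\to P$ with $P'$ $\kappa$-small. Use Lemma~\ref{lemfact}.1 to factor the composite $P'\to B$ as an acyclic cofibration $P'\to E$ followed by a fibration $E\to B$, with $E$ $\kappa$-small. Lifting against the fibration $P\to B$ gives a weak equivalence $E\to P$ over $B$. It is a pointwise weak equivalence, as $E$ and $P$ are fibrant.

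Now compose its component at $C$ with the pullback of the deformation retraction $r_C$:
\[E(C)\longrightarrow P(C)=B(C)\times_{Y(C)}X(C)\longrightarrow B(C)\times_{Y(C)}M_C.\]
This is a weak equivalence over $B(C)$ from a Kan fibration to a minimal Kan fibration, and so it is surjective. Hence its codomain has fewer than $\kappa$ simplices. Since $y$ is in the image of $B$, this codomain contains a copy of the fiber of $M_C$ over $y$.
\end{proof}

\subsection{The left exact case}\label{seclex}

Left exactness of the localization means that homotopy pullback squares in $\Inj$ remain homotopy pullback squares in $\M$. By right properness of simplicial sets, every strict pullback of a pointwise Kan fibration is then a pullback in $\HoM$. This is all we need to allow arbitrary bases.

\begin{theorem}\label{thmmain}
Let $\C$ be a small simplicial category and $T$ a set of maps of simplicial presheaves on $\C$ such that the localization $\M=\mathcal{L}_T\Inj$ is left exact. For every sufficiently large regular cardinal $\kappa$, the relatively $\kappa$-compact morphisms of $\HoM$ are precisely those which are equivalent to a $\kappa$-small fibration of $\M$.
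\end{theorem}

\begin{proof}
By Proposition~\ref{propfib}, it remains to show that every $\kappa$-small fibration $g\colon X\to Y$ is relatively $\kappa$-compact. Let $A\to Y$ be a morphism in $\HoM$ with $\kappa$-compact domain. By Lemma~\ref{lemcolim} it factors through a $\kappa$-small subpresheaf $Y'\subseteq Y$. Let $g'\colon X'\to Y'$ be the strict pullback of $g$. By left exactness this is a pullback in $\HoM$ too, so that in $\HoM$ we have
\[A\times_YX\simeq A\times_{Y'}X'.\]
Both $X'$ and $Y'$ are $\kappa$-small. Apply Lemma~\ref{lemfact}.1 to obtain a $\kappa$-small fibrant replacement $Y'\to Y''$, and once more to factor $X'\to Y''$. This shows that $g'$ is equivalent to a fibration between $\kappa$-small fibrant presheaves. Hence $g'$ is relatively $\kappa$-compact by Proposition~\ref{propfib}, and $A\times_{Y'}X'$ is $\kappa$-compact.
\end{proof}

\begin{remark}
This proof only uses that $g$ is a $\kappa$-small pointwise Kan fibration. So the theorem remains true if ``fibration of $\M$'' is replaced by ``injective fibration'' or by ``projective fibration''.
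\end{remark}

\section{Object classifiers and universal small fibrations}\label{secuniv}

We close by recording the consequence for universes, which follows formally as in \cite[Section 4]{stenzel}. Let $\M$ and $\kappa$ be as in Theorem~\ref{thmmain}.

A morphism $p\colon E\to B$ in $\HoM$ is \emph{univalent} if, for every object $Y$, pulling back $p$ identifies $\Map(Y,B)$ with a union of components of the core of $\HoM_{/Y}$. It \emph{classifies} a class of morphisms if it is univalent and its pullbacks are exactly the members of that class. We call a fibration univalent if it is univalent in $\HoM$; see \cite[Section 7]{gk} for the comparison with the type theoretic notion. A fibration $\pi\colon E\to B$ is \emph{weakly universal} for the $\kappa$-small fibrations if every $\kappa$-small fibration $X\to Y$ is the homotopy pullback of $\pi$ along some map $Y\to B$.

\begin{corollary}\label{corclass}
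A morphism of $\HoM$ classifies the relatively $\kappa$-compact morphisms if and only if it is equivalent to a univalent $\kappa$-small fibration which is weakly universal for the $\kappa$-small fibrations.
\end{corollary}

\begin{proof}
A classifying morphism is itself relatively $\kappa$-compact, so by Proposition~\ref{propfib} it is equivalent to a $\kappa$-small fibration $\pi\colon E\to B$ with fibrant base, and $\pi$ is univalent. By Theorem~\ref{thmmain}, any $\kappa$-small fibration $X\to Y$ is a pullback of $\pi$ along a morphism $Y\to B$ in $\HoM$. That morphism is represented by a strict map, because $B$ is fibrant.

Conversely, let $\pi$ be a univalent and weakly universal $\kappa$-small fibration. By Theorem~\ref{thmmain} it is relatively $\kappa$-compact, and hence so are all its pullbacks. By the same theorem and weak universality, every relatively $\kappa$-compact morphism is one of these pullbacks.
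\end{proof}

\end{document}
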